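\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A triangular identity in odd symplectic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Ber}{Ber}
\newcommand{\p}{\partial}

\begin{document}

\begin{abstract}
Khudaverdian and Voronov proved that the Berezinian of an odd
symplectic transformation $J$ is the square of the Berezinian of its
block on a Lagrangian subspace. In particular, it is the squared
determinant of the even-even block. We obtain this theorem by taking
Berezinians in the identity $(JP+Q)^\dagger J=PJ+Q$, where $P$ and
$Q$ are the projections onto complementary Lagrangian subspaces. The
proof uses no relations between the blocks of $J$ and no Schur
complement. As an application, we check directly that the odd
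Laplacian on half-densities does not depend on the Darboux chart.
\end{abstract}
\maketitle

A transformation preserving an even symplectic form preserves
volume. For an odd symplectic form this fails, and the place of
Liouville's theorem is taken by the formula
\begin{equation}\label{eq:main}
    \Ber J=(\Ber J_{00})^2 .
\end{equation}
Here $J_{00}$ is the upper left block of $J$ with respect to a
decomposition into two Lagrangian subspaces. For the decomposition by
parity the right-hand side is $(\det J_{00})^2$. These two statements
are the main result of Khudaverdian and Voronov~\cite[Theorems 3
and~4]{kv}. They explain why half-densities, the basic objects of
the Batalin--Vilkovisky formalism, have a polynomial transformation
law. According to~\cite{blt2}, the formula was known to Batalin and
Vilkovisky~\cite{bv}, who did not include a proof.

Several proofs are available. In~\cite{kv} the symplectic condition
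is expanded into relations between the four blocks of $J$, and these
are used to evaluate the Schur complement
$J_{11}-J_{10}J_{00}^{-1}J_{01}$. Getzler and
Pohorence~\cite[\S1]{gp} give a compact version of this calculation
for an arbitrary Lagrangian decomposition; theirs is the shortest
proof we know of. Batalin, Lavrov and Tyutin have one proof by
Hamiltonian flows~\cite[Appendix~E]{blt1} and another by generating
functions~\cite{blt2}. In the second, the Schur complement is
inverted and identified with the transpose of $J_{00}$. \v{S}evera
\cite{sev1,sev2} obtains a square root of the Berezinian bundle from
Koszul cohomology.

In this note we show that the calculation with blocks can be left
out. Let $P$ and $Q$ be the projections onto the two Lagrangian
subspaces, and let $\dagger$ denote the adjoint with respect to the
form. The hypotheses say that $P^\dagger=Q$ and $J^\dagger J=1$, so
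\begin{equation*}
    (JP+Q)^\dagger J=PJ+Q .
\end{equation*}
Both $JP+Q$ and $PJ+Q$ are block triangular, with $J_{00}$ and $1$
on the diagonal, and~\eqref{eq:main} follows at once. We use the same
general properties of the Berezinian as~\cite{gp}. The three steps
particular to that proof (listing the block relations, factoring $J$
by means of $J_{00}^{-1}$, and simplifying the Schur complement) are
all absent. No basis is chosen and no signs occur.

The idea has classical antecedents. Multiplying a matrix by a
triangular matrix assembled from its inverse is a familiar way of
proving Jacobi's identity for complementary minors (for the identity,
see~\cite{bs}). Passing through a system made of half old and half
new variables is how Landau and Lifshitz prove Liouville's
theorem~\cite[\S46]{ll}. In the odd case the closest arguments are
those of~\cite{gp} and~\cite{blt2}. What we contribute is the
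reduction to one identity for projections.

Section~\ref{sec:rec} fixes notation and Section~\ref{sec:ber}
contains the proof. Section~\ref{sec:delta}, which is not needed for
that proof, applies the result to the odd Laplacian.

\section{Recollection of Berezinians and adjoint operators}
\label{sec:rec}

Let $\Lambda$ be a supercommutative ring, for instance a Grassmann
algebra or the functions on a coordinate domain. By a \emph{space} we
mean a free graded $\Lambda$-module of finite rank. All operators are
even and $\Lambda$-linear.

The Berezinian of invertible operators has the following standard
properties (see~\cite[Ch.~3]{manin}). None of them involves a
bilinear form.
\begin{enumerate}
  \item[(B1)] $\Ber(XY)=\Ber X\cdot\Ber Y$.
  \item[(B2)] The Berezinian of a block triangular operator is the
  product of the Berezinians of its diagonal blocks. On a space with
  an even basis, $\Ber=\det$.
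  \item[(B3)] The Berezinian is unchanged on passing to the dual
  operator, and is replaced by its inverse under the parity reversion
  $\Pi$.
\end{enumerate}

Suppose that $V$ carries an odd symplectic form
$\langle\ ,\ \rangle$. The \emph{adjoint} of an operator $X$ is
defined by
\begin{equation*}
    \langle X^\dagger u,v\rangle=\langle u,Xv\rangle .
\end{equation*}
Thus $\dagger$ is additive and $(XY)^\dagger=Y^\dagger X^\dagger$.
The form identifies $V$ with $\Pi V^*$, and under this identification
$X^\dagger$ is the dual of $X$ with parity reversed. Hence (B3) reads
\begin{equation}\label{eq:adj}
    \Ber X^\dagger=(\Ber X)^{-1}
\end{equation}
for every invertible $X$.

An automorphism $J$ of $V$ is \emph{symplectic} if
$\langle Ju,Jv\rangle=\langle u,v\rangle$, that is, if
$J^\dagger J=1$. A \emph{Lagrangian decomposition} is a decomposition
$V=V_0\oplus V_1$ into two spaces on each of which the form vanishes.
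The indices need not refer to parity. We write $J_{ij}$ for the block
of $J$ that maps $V_j$ to $V_i$.

\section{Berezinian of an odd symplectic transformation}
\label{sec:ber}

\begin{thm}[Khudaverdian--Voronov]\label{thm:parity}
Let $J$ be an odd symplectic transformation and let $J_{00}$ be the
even-even block of its matrix in a Darboux basis. Then
\begin{equation*}
    \Ber J=(\det J_{00})^2 .
\end{equation*}
In particular, $\Ber J$ is the square of a polynomial in the entries
of $J$.
\end{thm}

\begin{thm}[Khudaverdian--Voronov]\label{thm:lagr}
For any Lagrangian decomposition, and any odd symplectic
transformation $J$ for which $\Ber J_{00}$ is defined (that is,
$J_{00}$ is invertible),
\begin{equation*}
    \Ber J=(\Ber J_{00})^2 .
\end{equation*}
\end{thm}

Theorem~\ref{thm:parity} is the case of Theorem~\ref{thm:lagr} in
which $V_0$ and $V_1$ are spanned by the even and the odd basis
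vectors. Here $J_{00}$ is always invertible, because $J$ is block
diagonal modulo the odd elements of $\Lambda$, and these generate a
nil ideal.

\begin{proof}[Proof of Theorem~\ref{thm:lagr}]
Let $P$ and $Q=1-P$ be the projections onto $V_0$ and $V_1$. The form
vanishes on both summands, so
$\langle u,Pv\rangle=\langle Qu,Pv\rangle=\langle Qu,v\rangle$. Thus
$P^\dagger=Q$ and $Q^\dagger=P$, and therefore
\begin{equation}\label{eq:key}
    (JP+Q)^\dagger J=(QJ^\dagger+P)J=PJ+Q .
\end{equation}
The operators
\begin{equation*}
    JP+Q=\begin{pmatrix} J_{00}&0\\ J_{10}&1\end{pmatrix},
    \qquad
    PJ+Q=\begin{pmatrix} J_{00}&J_{01}\\ 0&1\end{pmatrix}
\end{equation*}
both have Berezinian $\Ber J_{00}$. Taking Berezinians
in~\eqref{eq:key} and using~\eqref{eq:adj}, we get
$(\Ber J_{00})^{-1}\Ber J=\Ber J_{00}$.
\end{proof}

\begin{rem}
In the setting of Theorem~\ref{thm:parity}, with the sign conventions
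of~\cite{kv}, identity~\eqref{eq:key} is
\begin{equation*}
    \begin{pmatrix} 1&0\\ J_{10}^{\,T}&J_{00}^{\,T}\end{pmatrix}
    \begin{pmatrix} J_{00}&J_{01}\\ J_{10}&J_{11}\end{pmatrix}
    =\begin{pmatrix} J_{00}&J_{01}\\ 0&1\end{pmatrix}.
\end{equation*}
Its first row is a tautology and its second row is the second row of
$J^\dagger J=1$. In this case the only instance of~\eqref{eq:adj}
that we need amounts to $\det J_{00}^{\,T}=\det J_{00}$.
\end{rem}

\begin{rem}
The parity of the form enters only through~\eqref{eq:adj}. For an
even form one has $\Ber X^\dagger=\Ber X$ instead. The two factors
$\Ber J_{00}$ then cancel, and~\eqref{eq:key} gives Liouville's
formula $\Ber J=1$ whenever $J_{00}$ is invertible.
\end{rem}

\begin{rem}
The invertibility of $J_{00}$, implicit in~\cite[Theorem~4]{kv}, is
not automatic. Take a Darboux basis $e_1,e_2,f^1,f^2$, let $V_0$ be
spanned by $e_1,f^2$ and $V_1$ by $e_2,f^1$, and let $J$ exchange the
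indices $1$ and $2$. Then $J_{00}=0$.

One may define the Berezinian of any matrix whose odd-odd block is
invertible, but this produces no further cases of
Theorem~\ref{thm:lagr}. Indeed, \eqref{eq:key} holds for every
symplectic $J$. Reduce it modulo the odd elements of $\Lambda$ and
take determinants on the span of the odd basis vectors. The factor
$(JP+Q)^\dagger$ gives the determinant of the even-even block of
$J_{00}$, the factor $J$ gives a unit, and $PJ+Q$ gives the
determinant of the odd-odd block of $J_{00}$. So if one of these
blocks is invertible, then so is $J_{00}$.
\end{rem}

\section{Invariance of the canonical odd Laplacian}
\label{sec:delta}

Let $(x^i,\xi_i)$ and $(y^i,\eta_i)$ be Darboux coordinates on the
same domain, so that $dx^id\xi_i=dy^id\eta_i$. Here $x,y,d\xi,d\eta$
are even and $\xi,\eta,dx,dy$ are odd. We write
$\p_i=\p/\p x^i$ and $\p^i=\p/\p\xi_i$ for the left derivatives in
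the first chart, and $\bar\p_i$, $\bar\p^i$ for those in the second.
Put
\begin{equation*}
    \Delta=\p_i\p^i,\qquad \bar\Delta=\bar\p_i\bar\p^i,\qquad
    \rho=\det(\p_k y^j).
\end{equation*}
The Jacobi matrix is symplectic, so by Theorem~\ref{thm:parity} the
Berezin volume elements satisfy $D(y,\eta)=\rho^2D(x,\xi)$. Hence a
half-density with coefficient $s$ in the second chart has
coefficient $\rho s$ in the first, up to a locally constant sign
determined by orientation.

The following theorem therefore says that $\Delta$ is well defined on
half-densities. It is due to Khudaverdian~\cite{kh}, and the case
$s=1$ is the lemma of Batalin and Vilkovisky~\cite{bv}. It has been
proved by reduction to Hamiltonian flows~\cite{kh,bbd} and by a
spectral sequence~\cite{sev1}; see also~\cite{kv,sev2}. We use the
mixed coordinates $(y,\xi)$, as in the classical theory of generating
functions. Their Jacobi matrix with respect to $(x,\xi)$ is the
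triangular matrix $PJ+Q$ of the previous section.

\begin{thm}[Khudaverdian]\label{thm:delta}
For every function $s$ we have $\Delta(\rho s)=\rho\,\bar\Delta s$.
\end{thm}

\begin{proof}
Since $\rho$ is invertible, $(y,\xi)$ is a local coordinate system.
Let $Y_j=\p/\p y^j$ and $Z^i=\p/\p\xi_i$ be its coordinate vector
fields. Expand $dx^id\xi_i=dy^jd\eta_j$ in these coordinates and
compare the coefficients of $dy\,d\xi$, $d\xi\,d\xi$ and $dy\,dy$:
\begin{equation}\label{eq:sym}
    a^i_j:=Y_jx^i=Z^i\eta_j,\qquad
    m^{ik}:=Z^ix^k=-m^{ki},\qquad
    Y_j\eta_k=Y_k\eta_j .
\end{equation}
By the chain rule,
\begin{equation}\label{eq:fields}
    Y_j=a^k_j\,\p_k=\bar\p_j+(Y_j\eta_k)\,\bar\p^k,\qquad
    Z^i=\p^i+m^{ik}\p_k=a^i_j\,\bar\p^j .
\end{equation}
In particular, the matrix $(a^k_j)$ is inverse to $(\p_ky^j)$.

Let $W$ be one of the fields $Y_j$, $Z^i$, and put $W^l=Wx^l$. All
$Wy^j$ and $W\xi_j$ are constants, so
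$W(\p_ky^j)=-(\p_kW^l)\,\p_ly^j$. The rule for differentiating a
determinant gives
\begin{equation*}
    W\rho=\rho\,a^k_j\,W(\p_ky^j)=-\rho\,\p_kW^k .
\end{equation*}
(This is the classical Piola identity.) By the Leibniz rule it
follows that, for every function $f$,
\begin{equation}\label{eq:piola}
    \rho\,Y_jf=\p_k(\rho\,a^k_jf),\qquad
    \rho\,Z^if=\p^i(\rho f)+\p_k(\rho\,m^{ik}f).
\end{equation}

Put $f=s$ in the second equation and apply $\p_i$. The term
$\p_i\p_k(\rho\,m^{ik}s)$ vanishes because $m^{ik}$ is
antisymmetric. Using~\eqref{eq:fields} and then the first equation
of~\eqref{eq:piola}, we obtain
\begin{equation*}
    \Delta(\rho s)=\p_i(\rho\,Z^is)=\p_i(\rho\,a^i_j\,\bar\p^js)
    =\rho\,Y_j\bar\p^js
    =\rho\,\bar\Delta s+\rho\,(Y_j\eta_k)\,\bar\p^k\bar\p^js .
\end{equation*}
The last term is zero, since $Y_j\eta_k$ is symmetric
by~\eqref{eq:sym} and the odd derivatives anticommute.
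\end{proof}

\end{document}
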